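\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,tikz}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\X}{\mathbf{X}}
\newcommand{\st}{\mathfrak{st}}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\lc}{\lambda_{\mathrm{LC}}}
\newcommand{\lead}{\lambda_{\mathrm{lead}}}

\title[Reconstructing trees of small diameter]{A short reconstruction of trees of diameter at most five from their chromatic symmetric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{chromatic symmetric function, trees, star basis}

\begin{document}

\begin{abstract}
Gonzalez, Orellana and Tomba proved that a tree of diameter at most five can be reconstructed from its chromatic symmetric function (CSF). We give a short constructive proof whose only input is Stanley's power sum expansion. The CSF yields a polynomial in two variables. One coefficient of this polynomial lists the outermost stars of the tree, and a quadratic equation distributes them between the two central vertices. We also give a short proof of their formula for the leading term of the CSF of a forest in the star basis.
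\end{abstract}

\maketitle

\section{Introduction}

The \emph{chromatic symmetric function} $\X_G$, defined by Stanley \cite{Sta} in 1995, enumerates the proper colorings of a graph $G$ by the sizes of their color classes. The \emph{Tree Isomorphism Conjecture} asserts that a tree is determined by its CSF. Known cases include trees with at most 29 vertices \cite{HJ}, spiders \cite{MMW} and caterpillars \cite{LS}.

Aliste-Prieto, de Mier, Orellana and Zamora \cite{ADOZ} treated the trees of diameter at most five in which every non-leaf is adjacent to a leaf. Gonzalez, Orellana and Tomba \cite{GOT1} removed the last hypothesis by studying the leading term of the star basis expansion
\[
\X_T=\sum_{\lambda\vdash n}c_\lambda\st_\lambda ,
\]
and they shortened the final step in \cite{GOT2}. That proof quotes five results from \cite{GOT1}, on the leading partition, bi-stars, adjacencies of leaf components, the internal subgraph, and deletion of the central edge. It takes the diameter from \cite{MMW}, and it ends with a case analysis on deep vertices and on equalities among the orders of leaf components.

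We prove both main theorems of \cite{GOT2} in full: (1) the formula for the leading partition and leading coefficient of a forest (Theorem~\ref{thm:lead}); (2) the reconstruction of trees of diameter at most five (Theorem~\ref{thm:main}). Neither proof uses the deletion-near-contraction algorithm on which \cite{GOT1,GOT2} are built. The proof of (2) does not use (1), recognizes the diameter along the way, and has no special cases for deep vertices or equal orders. It also shows that the subtree polynomial, a weaker invariant, suffices.

Two of our ingredients are known, and we reprove each in a few lines. Proposition~\ref{prop:core} is the core expansion of \cite[Corollary 5.11]{ADOZ}; see also \cite{OT}. The first half of the proof of Lemma~\ref{lem:P} recovers a theorem of Wang, Yu and Zhang \cite[Theorem 5.3]{WYZ}. The earlier argument closest to Section~\ref{sec:five} concerns a different invariant. Lin \cite[Theorem F.3]{Lin} reconstructs trees of diameter at most five, without vertices of degree two, from the lengths of the subtrees spanned by random sets of leaves. Lin also reads leaf counts from a top coefficient of the form $w^c\prod(w^k-1)$, and we claim no priority for the algebra that separates the two central vertices. Our contribution there is to show that one change of variables brings the CSF problem into this form.

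Section 2 fixes notation, and Section 3 derives the core expansion. Section 4 uses it to find the leading term. Section 5 contains the whole proof of the reconstruction theorem and can be read directly after Section 2.

\section{Graphs, Cores and the Chromatic Symmetric Function}

Graphs are finite and simple, and the \emph{order} of a graph is its number of vertices. A \emph{leaf} is a vertex of degree one. An edge is \emph{internal} if neither endpoint is a leaf.

Deleting the internal edges of a forest $F$ leaves a disjoint union of stars, called the \emph{leaf components} of $F$. The \emph{center} of a leaf component is its unique vertex that is not a leaf of $F$; if a component of $F$ is a single edge, we choose either endpoint as its center. The \emph{core} $K$ of $F$ is the forest formed by the centers and the internal edges.

For $v\in V(K)$, let $a(v)$ be the number of other vertices in the leaf component of $v$, and put $a(B)=\sum_{v\in B}a(v)$. Thus $F$ is obtained from $K$ by attaching $a(v)$ leaves to each $v$. We call $v$ \emph{deep} if $a(v)=0$. A deep vertex has the same degree in $K$ as in $F$, and this degree is not $1$. We write $\lc(F)$ for the partition with parts $a(v)+1$, $v\in V(K)$.

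The CSF of a graph $G$ is
\[
\X_G=\sum_{\kappa}\prod_{v\in V(G)}x_{\kappa(v)},
\]
summed over all maps $\kappa:V(G)\to\mathbb Z_{>0}$ that give adjacent vertices different values. It lies in the ring $\Sym$ of symmetric functions over $\mathbb Q$, and its degree is the order of $G$. For a partition $\lambda$, let $\ell(\lambda)$ be its number of parts and $m_k(\lambda)$ the multiplicity of $k$. The products $p_\lambda=\prod_i p_{\lambda_i}$, where $p_k=\sum_j x_j^k$, form a basis of $\Sym$.

For $A\subseteq E(G)$, let $\pi(A)$ be the partition of $V(G)$ into the vertex sets of the components of $(V(G),A)$. We call these sets \emph{blocks}. Stanley's expansion \cite[Theorem 2.5]{Sta} is
\begin{equation}\label{eq:stanley}
\X_G=\sum_{A\subseteq E(G)}(-1)^{|A|}\prod_{B\in\pi(A)}p_{|B|}.
\end{equation}

Finally, let $\st_k$ be the CSF of the star of order $k$, and let $\st_\lambda=\prod_i\st_{\lambda_i}$. By a theorem of Cho and van Willigenburg \cite{CvW}, the $\st_\lambda$ also form a basis of $\Sym$, the \emph{star basis}.

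\section{The Core Expansion}

The following closed formula takes the place of deletion-near-contraction.

\begin{proposition}[cf.\ {\cite[Corollary 5.11]{ADOZ}}]\label{prop:core}
If $F$ is a forest with core $K$, then
\begin{equation}\label{eq:core}
\X_F=\sum_{A\subseteq E(K)}\ \prod_{B\in\pi(A)}\ \sum_{j=0}^{|B|-1}(-1)^j\binom{|B|-1}{j}\st_{(a(B)+|B|-j,\,1^j)},
\end{equation}
where the blocks are taken in $K$.
\end{proposition}

\begin{proof}
Let $L:\Sym[t]\to\Sym$ be the $\Sym$-linear map with $L(t^k)=(-1)^kp_{k+1}$. In \eqref{eq:stanley} for $F$, a component with $k$ edges contributes $L(t^k)$. Fix the set $A$ of chosen internal edges and sum over the other edges. Each of the $a(B)$ leaves attached to a block $B$ either joins it, giving a factor $t$, or stays isolated, giving a factor $p_1$. Hence
\[
\X_F=\sum_{A\subseteq E(K)}\ \prod_{B\in\pi(A)}L\bigl(t^{|B|-1}(t+p_1)^{a(B)}\bigr).
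\]
For a star this says that $\st_{k+1}=L((t+p_1)^k)$. Now expand $t^{|B|-1}=((t+p_1)-p_1)^{|B|-1}$ and use $p_1=\st_1$.
\end{proof}

\begin{example}\label{ex:core}
Let $T$ be the tree whose core is a path of three vertices carrying $3,0,1$ leaves. The four subsets of $E(K)$ give
\begin{align*}
\X_T&=\st_4\st_1\st_2+(\st_5-\st_4\st_1)\st_2+\st_4(\st_3-\st_2\st_1)+(\st_7-2\st_6\st_1+\st_5\st_1^2)\\
&=-\st_{(4,2,1)}+\st_{(4,3)}+\st_{(5,1,1)}+\st_{(5,2)}-2\st_{(6,1)}+\st_{(7)},
\end{align*}
in agreement with \cite[Example 3.2]{GOT2}.
\end{example}

\section{The Leading Partition}

In lexicographic order, $\lambda<\mu$ when $m_k(\lambda)<m_k(\mu)$ for the largest $k$ at which the multiplicities differ. In particular, adding the same parts to $\lambda$ and to $\mu$ preserves the inequality.

\begin{definition}
If $\X_F=\sum_\lambda c_\lambda\st_\lambda$, the \emph{leading partition} $\lead(\X_F)$ is the lexicographically least $\lambda$ with $c_\lambda\ne0$.
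\end{definition}

As Example~\ref{ex:core} shows, terms of \eqref{eq:core} can cancel. The next lemma handles the only cancellation that matters here. Given a forest $K$ and $M\subseteq V(K)$, we say that $A\subseteq E(K)$ \emph{separates} $M$ if no block of $\pi(A)$ contains two vertices of $M$.

\begin{lemma}\label{lem:sign}
For every forest $K$ and every $M\subseteq V(K)$,
\[
\sigma(K,M):=\sum_{A\text{ separates }M}(-1)^{|A|}=\prod_{u\in V(K)\setminus M}(1-\deg_K u).
\]
\end{lemma}

\begin{proof}
We induct on the number of edges. If there are none, both sides are $1$. Otherwise let $v$ be a leaf and $e=uv$ its edge. If $v\notin M$, then adding or removing $e$ does not affect separation, and both sides vanish.

Suppose that $v\in M$. The separating sets without $e$ contribute $\sigma(K\setminus e,M)$. If $u\in M$, there are no others, and deleting $e$ does not change the product. If $u\notin M$, the separating sets containing $e$ contribute $-\sigma(K\setminus e,M\cup\{u\})$. By induction the total is
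\[
\bigl((2-\deg_K u)-1\bigr)\prod_{x\notin M\cup\{u\}}(1-\deg_K x).\qedhere
\]
\end{proof}

\begin{theorem}[{\cite[Theorem 4.4]{GOT2}}]\label{thm:lead}
If $F$ is a forest with deep vertices $u_1,\dots,u_m$, then
\[
\lead(\X_F)=\lc(F)\qquad\text{and}\qquad c_{\lead}=(-1)^m\prod_{i=1}^m(\deg u_i-1).
\]
\end{theorem}

\begin{proof}
A term of the expanded sum \eqref{eq:core} is given by a set $A$ and one hook $(a(B)+|B|-j,1^j)$ for each block $B$. Compare this hook with the partition $\lambda_B$ whose parts are $a(v)+1$, $v\in B$. Their largest parts satisfy
\[
a(B)+|B|-j\ \ge\ a(B)+1\ \ge\ \max_{v\in B}\,(a(v)+1).
\]
Both inequalities are equalities exactly when $j=|B|-1$ and at most one vertex of $B$ is not deep. In that case the hook equals $\lambda_B$, and otherwise it is larger.

The union of the $\lambda_B$ is $\lc(F)$, so every term has index at least $\lc(F)$. The terms with index exactly $\lc(F)$ correspond to the sets $A$ that separate the non-deep vertices of $K$, and the term for $A$ has coefficient $\prod_B(-1)^{|B|-1}=(-1)^{|A|}$. By Lemma~\ref{lem:sign} these coefficients add up to $\prod_i(1-\deg u_i)$. This is nonzero because no deep vertex has degree $1$.
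\end{proof}

\subsection{A reconstruction from $\lead$}
For diameter four, \cite{GOT2} also specifies which star coefficients suffice. We include this refinement, although Section~\ref{sec:five} does not need it.

\begin{corollary}[{\cite[Theorem 5.5]{GOT2}}]
A tree known to have diameter four can be reconstructed from $\lead$ and the coefficients $c_\mu$ with $\ell(\mu)=\ell(\lead)-1$ and $m_1(\mu)=0$.
\end{corollary}

\begin{proof}
The core is a star of order $r=\ell(\lead)\ge3$, so it suffices to find the part $h$ of $\lead$ that belongs to its middle vertex. No other vertex can be deep, so $h=1$ if $1$ is a part of $\lead$.

Otherwise set $\st_1=0$ in \eqref{eq:core}. One term with $r-1$ parts remains for each edge of the core. It has coefficient $1$, and its index $\mu$ arises from $\lead$ by replacing the parts $h,k$ at the ends of the edge with $h+k$. Thus the multiset difference $\lead-\mu$ consists of $h$ and $k$. The union of these differences, each taken $c_\mu$ times, is $\lead$ together with $r-2\geq1$ extra copies of $h$.
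\end{proof}

\section{Trees of diameter at most five}\label{sec:five}

Trees of order at most two are determined by their order, so let $T$ be a tree of order $n\ge3$. Its core $K$ is the tree obtained by deleting the leaves. Let $r$ be the order of $K$. We identify a subtree with its nonempty vertex set, and we write $d_G(S)$ for the number of edges of $G$ with exactly one endpoint in $S$.

\begin{definition}
With $B$ ranging over the subtrees of $K$, set
\[
P_T(w,y)=\sum_{B}w^{a(B)}(w-y)^{|B|-1}y^{d_K(B)}.
\]
\end{definition}

\begin{lemma}\label{lem:P}
Both $r$ and $P_T$ can be computed from $\X_T$.
\end{lemma}

\begin{proof}
Write $\X_T=\sum_\lambda b_\lambda p_\lambda$. An edge set of $T$ with block sizes $\lambda$ has $n-\ell(\lambda)$ edges, so by \eqref{eq:stanley} there are $|b_\lambda|$ such sets. Delete each edge of $T$ independently with probability $y$. A subtree $S$ becomes a component with probability $(1-y)^{|S|-1}y^{d_T(S)}$. Computing the expected number of components of order $k$ in two ways gives
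\[
(1-y)^{k-1}\sum_{|S|=k}y^{d_T(S)}=\sum_{\lambda\vdash n}m_k(\lambda)\,|b_\lambda|\,y^{\ell(\lambda)-1}(1-y)^{n-\ell(\lambda)}.
\]
Therefore $\X_T$ gives the polynomial $H_T(y,z)=\sum_S y^{d_T(S)}z^{|S|-1}$, summed over all subtrees of $T$. Its coefficient of $y^1z^0$ is the number of leaves, $n-r$.

A subtree of $T$ is either a single leaf, or a subtree $B$ of $K$ together with some of the $a(B)$ leaves attached to $B$. Each of those leaves contributes $z$ if it is included and $y$ if it is not. Hence
\[
H_T(y,z)=(n-r)y+\sum_B(y+z)^{a(B)}z^{|B|-1}y^{d_K(B)},
\]
and so $P_T(w,y)=H_T(y,w-y)-(n-r)y$.
\end{proof}

\subsection{The outer leaf components}
Suppose that $r\ge3$. We call the leaves of $K$ \emph{outer} and its other vertices \emph{inner}. The inner vertices form a subtree $C$, and each outer vertex is adjacent to exactly one of them. An outer vertex $v$ is not a leaf of $T$, so $a(v)\ge1$.

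\begin{lemma}\label{lem:read}
A polynomial $\pm w^c\prod_i(w^{k_i}-1)$ with all $k_i\ge1$ determines $c$ and the multiset of the $k_i$.
\end{lemma}

\begin{proof}
The lowest exponent that occurs is $c$. If the product is nonempty, the next is $c+k$, where $k=\min_i k_i$. Divide by $w^k-1$ and repeat.
\end{proof}

\begin{proposition}\label{prop:top}
If $r\ge3$, the coefficient of $y^{r-1}$ in $P_T$ is
\[
(-1)^{r-1}\,w^{a(C)}\prod_{v\text{ outer}}\bigl(w^{a(v)}-1\bigr).
\]
Hence $\X_T$ determines $a(C)$, the multiset of the $a(v)$ with $v$ outer, and $|C|$.
\end{proposition}

\begin{proof}
The summand for $B$ has degree $|B|-1+d_K(B)$ in $y$, which is the number of edges of $K$ that meet $B$. So it contributes only if $B$ meets all $r-1$ edges. If $B$ omits an inner vertex $u$, then $B$ lies in one component of $K-u$ and misses the edge from $u$ to another. Conversely, every vertex set containing $C$ is a subtree that meets all edges.

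The coefficient is therefore $\sum_{B\supseteq C}(-1)^{|B|-1}w^{a(B)}$, which factors as stated. The last assertion follows from Lemmas~\ref{lem:P} and~\ref{lem:read}, since $|C|$ is $r$ minus the number of outer vertices.
\end{proof}

\begin{remark}
The leaf components centered in $C$ make up the \emph{internal subgraph} of \cite{GOT2}. Theorem~\ref{thm:lead} and Proposition~\ref{prop:top} give their orders, with multiplicities, for every tree. This extends \cite[Theorem 5.4]{GOT2}, which decides which orders occur when $T$ has no deep vertices.
\end{remark}

\subsection{The reconstruction}

\begin{theorem}[cf.\ {\cite[Section 5]{GOT2}}]\label{thm:main}
From the CSF of a tree $T$ one can decide whether $T$ has diameter at most five and, if it does, reconstruct $T$ up to isomorphism.
\end{theorem}

\begin{proof}
Compute $n$, $r$ and $P_T$. If $r=1$, then $T$ is a star. If $r=2$, then $K$ is an edge $uv$, the diameter is three, and
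\[
P_T-(w-y)w^{n-2}=y\bigl(w^{a(u)}+w^{a(v)}\bigr)
\]
displays the two leaf counts.

Let $r\ge3$. Since $C$ arises from $T$ by deleting all leaves twice, its diameter is four less than that of $T$. So $T$ has diameter at most five exactly when $|C|\le2$, which we can test by Proposition~\ref{prop:top}. If $|C|=1$, every outer vertex is adjacent to the one inner vertex, and the same proposition gives all the leaf counts.

It remains to treat $C=\{u_1,u_2\}$. Let $O_i$ be the set of outer neighbors of $u_i$, and put
\[
f_i=w^{a(u_i)}\prod_{v\in O_i}\bigl(y+(w-y)w^{a(v)}\bigr).
\]
The two summands in the factor for $v$ correspond to omitting $v$ from, or including it in, a subtree containing $u_i$. A subtree of $K$ contains both inner vertices, contains exactly one, or is a single outer vertex. Accordingly,
\begin{equation}\label{eq:split}
P_T=(w-y)f_1f_2+y(f_1+f_2)+y\sum_{v\text{ outer}}w^{a(v)}.
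\end{equation}
The product $f_1f_2$ and the last sum depend only on $a(C)$ and the outer leaf counts, so they are known. Then \eqref{eq:split} gives $f_1+f_2$. We obtain $f_1$ and $f_2$, up to order, as the roots of
\[
t^2-(f_1+f_2)\,t+f_1f_2
\]
in the integral domain $\mathbb Z[w,y]$.

The leading coefficient of $f_i$ as a polynomial in $y$ is $w^{a(u_i)}\prod_{v\in O_i}(1-w^{a(v)})$. By Lemma~\ref{lem:read} it gives $a(u_i)$ and the multiset of the $a(v)$ with $v\in O_i$. These data describe the two sides of the edge $u_1u_2$, and hence $T$.
\end{proof}

\begin{example}
Suppose that Lemma~\ref{lem:P} returns $r=4$ and
\begin{align*}
P_T={}&w^7+(w+w^2+2w^3+w^4+w^5-3w^6)\,y\\
&+(1+w-w^2-2w^3-2w^4+3w^5)\,y^2-w(w-1)(w^2-1)\,y^3 .
\end{align*}
The last term shows two outer vertices, carrying one and two leaves. So there are two inner vertices, carrying one leaf in total. Thus
\[
f_1f_2=w\bigl(w^2+(1-w)y\bigr)\bigl(w^3+(1-w^2)y\bigr),
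\]
and \eqref{eq:split} gives $f_1+f_2=2w^3+(1+w-2w^2)y$. The roots are $f_1=w^3+(1-w^2)y$ and $f_2=w^3+w(1-w)y$, whose leading coefficients describe the following tree.
\begin{center}
\begin{tikzpicture}[thick,scale=0.8]
\draw (-0.8,0.5)--(0,0)--(-0.8,-0.5);
\draw (0,0)--(4,0);
\draw (2,0)--(2,0.8);
\foreach \x/\y in {-0.8/0.5,-0.8/-0.5,0/0,1/0,2/0,3/0,4/0,2/0.8}
  \fill (\x,\y) circle (3pt);
\node at (1,-0.45) {$u_1$};
\node at (2,-0.45) {$u_2$};
\end{tikzpicture}
\end{center}
\end{example}

\begin{remark}
The proof uses $\X_T$ only through $H_T$, the \emph{half-generalized degree polynomial}. By \cite[Theorem 8]{AMWZ}, $H_T$ carries the same information as the \emph{subtree polynomial}, which counts subtrees by their numbers of edges and leaf edges. Theorem~\ref{thm:main} therefore holds for both of these invariants.

For them the bound five is sharp. The two trees whose cores are paths carrying $1,1,0,2,2$ and $1,2,1,0,2$ leaves have diameter six and the same $H_T$; see \cite{EG} and \cite[Section 2]{AMWZ}. They have five and four pairs of leaves at distance three, respectively, so $H_T$ does not determine the invariant studied in \cite{Lin}.
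\end{remark}

\begin{thebibliography}{99}

\bibitem{ADOZ} J. Aliste-Prieto, A. de Mier, R. Orellana and J. Zamora, \emph{Marked graphs and the chromatic symmetric function}, SIAM J. Discrete Math. \textbf{37} (2023). arXiv:2202.11787.

\bibitem{AMWZ} J. Aliste-Prieto, J. L. Martin, J. D. Wagner and J. Zamora, \emph{Chromatic symmetric functions and polynomial invariants of trees}, arXiv:2402.10333 (2024).

\bibitem{CvW} S. Cho and S. van Willigenburg, \emph{Chromatic bases for symmetric functions}, Electron. J. Combin. \textbf{23} (2016). arXiv:1508.07670.

\bibitem{EG} D. Eisenstat and G. Gordon, \emph{Non-isomorphic caterpillars with identical subtree data}, Discrete Math. \textbf{306} (2006), 827--830.

\bibitem{GOT1} M. Gonzalez, R. Orellana and M. Tomba, \emph{The chromatic symmetric function in the star-basis}, arXiv:2404.06002 (2024).

\bibitem{GOT2} M. Gonzalez, R. Orellana and M. Tomba, \emph{On the reconstruction of trees from their chromatic symmetric functions}, arXiv:2507.15986 (2025).

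\bibitem{HJ} S. Heil and C. Ji, \emph{On an algorithm for comparing the chromatic symmetric functions of trees}, Australas. J. Combin. \textbf{75} (2019).

\bibitem{Lin} F. Lin, \emph{What random subtree lengths reveal about trees}, arXiv:2612.02091 (2026).

\bibitem{LS} M. Loebl and J.-S. Sereni, \emph{Isomorphism of weighted trees and Stanley's isomorphism conjecture for caterpillars}, Ann. Inst. Henri Poincar\'e D \textbf{6} (2019).

\bibitem{MMW} J. L. Martin, M. Morin and J. D. Wagner, \emph{On distinguishing trees by their chromatic symmetric functions}, J. Combin. Theory Ser. A \textbf{115} (2008), 237--253.

\bibitem{OT} R. Orellana and M. Tomba, \emph{Proper implies improper for the chromatic symmetric function}, arXiv:2611.18940 (2026).

\bibitem{Sta} R. P. Stanley, \emph{A symmetric function generalization of the chromatic polynomial of a graph}, Adv. Math. \textbf{111} (1995), 166--194.

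\bibitem{WYZ} Y. Wang, X. Yu and X.-D. Zhang, \emph{A class of trees determined by their chromatic symmetric functions}, Discrete Math. \textbf{347} (2024).

\end{thebibliography}

\end{document}
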